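# Short proofs of the Bernstein and half-space properties under a Ricci lower bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colombo, Magliaro, Mari and Rigoli proved that positive entire minimal graphs over a complete manifold with nonnegative Ricci curvature are constant, and that complete parabolic manifolds with Ricci curvature bounded below have the half-space property. They derived both results from a global gradient estimate. We give short proofs of all three statements. The gradient estimate takes two integrations by parts, and we obtain it without the original hypotheses on the boundary of the domain. The half-space property takes one second variation computation and does not use the gradient estimate.

## 1. Introduction

### Statements

Throughout, $(M,\sigma)$ is a complete connected Riemannian manifold without boundary, of dimension $m\ge2$, with
$$\operatorname{Ric}\ge -K\qquad\text{for a constant }K\ge0 .$$
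In the notation of [CMMR], $K=(m-1)\kappa^2$. We write $D$, $\Delta_M$ and $dx$ for the gradient, Laplacian and volume measure of $M$. The distance from a fixed point is $r$, and $B_R=\{r<R\}$.

The manifold $M$ is *parabolic* if every weakly subharmonic function in $C(M)\cap W^{1,2}_{\rm loc}(M)$ that is bounded above is constant. The graph of a smooth function $u$ is minimal in $M\times\mathbb R$ when
$$\operatorname{div}\frac{Du}{W}=0,\qquad W=\sqrt{1+|Du|^2}.\tag{1}$$

The main theorem of [CMMR] is the following.

**Theorem A.**

(i) *If $\operatorname{Ric}\ge0$, every positive solution of (1) on $M$ is constant.*

(ii) *If $M$ is parabolic and $\operatorname{Ric}\ge-K$, every properly immersed minimal hypersurface of $M\times\mathbb R$ contained in an upper half-space is a slice $M\times\{t_0\}$.*

As usual, the hypersurface in (ii) is connected and has no boundary. If it is disconnected, the statement applies to each component.

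For a function $z$ on an open set $\Omega\subset M$, define as in [CMMR]
$$\limsup_{x\to\partial\Omega}z=\inf\Big\{\sup_{\Omega\setminus\overline O}z\ :\ O\text{ open},\ \overline O\subset\Omega\Big\},$$
where closures are taken in $M$ and $\sup\emptyset=-\infty$.

**Theorem B.** *Let $\Omega\subset M$ be any open set, and let $u>0$ solve (1) on $\Omega$. Then*
$$We^{-\sqrt K u}\le\Lambda:=\max\Big\{1,\ \limsup_{x\to\partial\Omega}We^{-\sqrt K u}\Big\}\qquad\text{on }\Omega .$$
*In particular, if $\Omega=M$ then $W\le e^{\sqrt K u}$, and if equality holds in this inequality at some point, then $K=0$ and $u$ is constant.*

Theorem A(i) is the case $\Omega=M$, $K=0$. In [CMMR], Theorem B is proved under one of two additional hypotheses:

- $\partial\Omega$ is locally Lipschitz and $\liminf_{R\to\infty}R^{-2}\log|\partial\Omega\cap B_R|<\infty$; or
- $u$ is continuous on $\overline\Omega$ and constant on $\partial\Omega$.

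### Previous results and proofs

Theorem A(i) for $\mathbb R^m$ is due to Bombieri, De Giorgi and Miranda [BDM], and Theorem A(ii) for $\mathbb R^2$ to Hoffman and Meeks [HM]. Rosenberg, Schulze and Spruck [RSS] proved both parts under additional sectional curvature bounds.

*The gradient estimate.* The proof in [CMMR] embeds part of the graph in a complete manifold by a doubling construction and shows that this manifold is stochastically complete. It then builds an exhaustion function by Ahlfors–Khas'minskii duality and uses it to localize Korevaar's function $We^{-au}$ [K]. This duality is also the basis of the extension to constant mean curvature in [CMR1].

*The Bernstein property.* Ding [D1] proved A(i) independently by a Harnack inequality, assuming only volume doubling and a Poincaré inequality. Colombo, Mari and Rigoli [CMR2] weakened positivity to $u_-=O(r/\log r)$, and Ding [D2] reached the sharp condition $u_-=o(r)$ by an iteration argument.

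The simplest earlier proof of A(i) that I know is that of [CMR2], specialized to $u>0$. It combines a weighted Caccioppoli inequality on superlevel sets of $We^{-au}$, an area bound summed over horizontal slabs, and Hölder's inequality. That paper treats entire graphs with $K=0$.

*The half-space property.* The proof in [CMMR] constructs an exterior minimal graph by Perron's method and applies the gradient estimate to it. Ding [D3] removed the curvature hypothesis altogether, using a nonlinear capacity, BV solutions and geometric measure theory. Cucinotta and Mondino [CuM] proved versions for RCD spaces.

In Euclidean space, Colding and Minicozzi [CM] recently showed that a power of the distance to a proper minimal hypersurface is superharmonic on any disjoint minimal hypersurface. They deduced the Hoffman–Meeks theorem from the parabolicity of the plane.

### What is new

**1. A bounded subsolution.** We replace the quotient $e^{-au}/W^{-1}$, which is not known in advance to be bounded, by the difference
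$$v=e^{-au}-\lambda W^{-1},\qquad\lambda>1 .$$
This function is at most $1$. Where it is positive, it satisfies $\Delta v\ge cv$ for the ordinary Laplacian of the graph and a constant $c>0$. We can therefore test with arbitrarily high powers of $v$, which overcomes any exponential volume growth.

No auxiliary manifold, stochastic completeness or duality is needed. Compared with [CMR2], we drop the weighted operator, the smoothing of superlevel sets, the slab decomposition and the Hölder step. The argument also covers $K>0$ and arbitrary domains. As far as I know, Theorem B without boundary hypotheses is new.

The use of integral estimates with cutoffs from the base comes from [CMR2], and area bounds obtained by testing (1) are classical [BDM]. Testing a subsolution with its powers is a standard route to Liouville theorems [Y, PRS].

**2. A direct proof of the half-space property.** We show that an exponential of the quadratic inf-convolution of the height is a bounded subharmonic function on $M$. No comparison hypersurface is constructed, so no existence or regularity theory for (1) is used.

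The strategy parallels the Euclidean argument of [CM], and the computation is of Frankel's type [F]. Using height plus energy in place of distance lets one formula handle the curvature, the cut locus and focal points, with no optimization over principal curvatures.

The stronger results of [D1, D2, D3, CMR2] are not reproved here.

### Standard facts used

We use the Jacobi equation, the first and second variation formulas for the energy of a path, the strong maximum principle, and the harmonicity of the height on a minimal hypersurface of $M\times\mathbb R$. We also use the following two facts.

**(F1)** By Bishop's volume comparison, there are constants $C_0,b>0$ with $\operatorname{vol}(B_R)\le C_0e^{bR}$ for all $R>0$.

**(F2)** Let $w$ be locally Lipschitz on $M$. Suppose that for each $x$ there is a smooth function $\psi\le w$ near $x$ with $\psi(x)=w(x)$ and $\Delta_M\psi(x)\ge0$. Then $w$ is weakly subharmonic. Indeed, $w$ is a viscosity subsolution, and hence a distributional one [I, Theorem 1].

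## 2. The gradient estimate and the Bernstein property

Identify the graph of $u$ with $\Omega$, equipped with the metric $g=\sigma+du\otimes du$. In this section $\nabla$, $\Delta$ and $\langle\cdot,\cdot\rangle$ refer to $g$. **All integrals are taken with respect to the graph measure** $d\mu=W\,dx$.

Put $\Theta=1/W$. From $g^{ij}=\sigma^{ij}-\Theta^2u^iu^j$ we get, for every function $\varphi$,
$$|\nabla u|^2=1-\Theta^2,\qquad|\nabla\varphi|\le|D\varphi|,\qquad|\langle\nabla u,\nabla\varphi\rangle|\le\Theta|D\varphi|,\qquad\Theta\,d\mu=dx.\tag{2}$$
The function $\Theta$ is the vertical component of the upward unit normal. Minimality and the Jacobi equation give
$$\Delta u=0,\qquad\Delta\Theta=-\big(|\mathrm{II}|^2+\Theta^2\operatorname{Ric}(Du,Du)\big)\Theta\le\big(K|\nabla u|^2-|\mathrm{II}|^2\big)\Theta,$$
where $\mathrm{II}$ is the second fundamental form.

For $a\ge\sqrt K$ and $\lambda\ge1$, set
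$$E=e^{-au},\qquad v=E-\lambda\Theta .$$
Since $\Delta E=a^2|\nabla u|^2E$, we obtain the key inequality
$$\Delta v\ \ge\ a^2|\nabla u|^2\,v+\lambda|\mathrm{II}|^2\Theta.\tag{3}$$

### Proof of Theorem B

We may assume $\Lambda<\infty$. Fix $a>\sqrt K$ and $\lambda>\Lambda$. It suffices to show that
$$U=\{v>0\}=\{We^{-au}>\lambda\}$$
is empty, since we can then let $a\downarrow\sqrt K$ and $\lambda\downarrow\Lambda$.

Because $We^{-au}\le We^{-\sqrt Ku}$ and $\lambda>\Lambda$, the closure of $U$ in $M$ lies in $\Omega$. So $\overline U$ meets each compact subset of $M$ in a compact subset of $\Omega$. All test functions below are therefore Lipschitz with compact support in $\Omega$.

Put $\beta=1-\lambda^{-2}>0$ and $c=a^2\beta>0$. On $U$ we have $\lambda\Theta<E<1$, so (2) and (3) give
$$0<v<E<1,\qquad|\nabla u|^2\ge\beta,\qquad\Delta v\ge cv\qquad\text{on }U.\tag{4}$$

**Step 1: a Caccioppoli inequality.** Let $k\ge1$, and let $\varphi\ge0$ be Lipschitz with compact support in $M$. Multiply $\Delta v\ge cv$ by $v_+^k\varphi^2$ and integrate by parts:
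$$c\int_Uv^{k+1}\varphi^2+k\int_Uv^{k-1}|\nabla v|^2\varphi^2\le2\int_Uv^k\varphi\,|\nabla v|\,|D\varphi| .$$
By Young's inequality,
$$c\int_Uv^{k+1}\varphi^2+\frac k2\int_Uv^{k-1}|\nabla v|^2\varphi^2\le\frac2k\int_Uv^{k+1}|D\varphi|^2.\tag{5}$$

**Step 2: a growth bound.** We claim that, for a constant $C=C(a,\lambda)$ and all $R>0$,
$$\int_{U\cap B_R}v^2\le C\operatorname{vol}(B_{R+1}).\tag{6}$$
Put
$$\eta=\min\{1,(R+1-r)_+\},\qquad V=\operatorname{vol}(B_{R+1}),\qquad I=\int_Uv^2\eta^2<\infty .$$
It suffices to show $I\le CV$. Note that $\int_{\Omega\cap B_{R+1}}\Theta\le V$ by (2).

If $\Omega=M$, which is the only case needed for Theorem A, test $\Delta u=0$ with $E\eta$. By (4) and (2),
$$a\beta I\le a\int E|\nabla u|^2\eta=\int E\langle\nabla u,\nabla\eta\rangle\le V .$$

For general $\Omega$, use $G=E^2-\lambda^2\Theta^2$ instead. It satisfies $\{G>0\}=U$, $G<1$, and
$$\tfrac12\nabla G=-aEv\,\nabla u+\lambda\Theta\,\nabla v .$$
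Testing $\Delta u=0$ with $G_+\eta^2$ gives
$$
\begin{aligned}
a\beta I\le a\int_UEv|\nabla u|^2\eta^2
&=\lambda\int_U\Theta\langle\nabla u,\nabla v\rangle\eta^2+\int_UG\eta\langle\nabla u,\nabla\eta\rangle\\
&\le\lambda\sqrt V\Big(\int_U|\nabla v|^2\eta^4\Big)^{1/2}+V,
\end{aligned}
$$
where we used (2), Cauchy–Schwarz and $\Theta^2\le\Theta$. By (5) with $k=1$ and $\varphi=\eta^2$, the last integral is at most $16I$. Thus
$$a\beta I\le4\lambda\sqrt{VI}+V,$$
and Young's inequality gives $I\le CV$.

**Step 3: conclusion.** Take $b$ as in (F1), and fix $k\ge1$ with $2b^2/k<c$. Since $v<1$, (6) and (F1) give
$$J:=\int_Uv^{k+1}e^{-2br}\le C\sum_{j\ge0}e^{-2bj}\operatorname{vol}(B_{j+2})<\infty .$$
Apply (5) with $\varphi=(e^{-br}-\varepsilon)_+$, which has compact support and satisfies $|D\varphi|\le be^{-br}$. Letting $\varepsilon\downarrow0$, monotone convergence yields
$$cJ\le\frac{2b^2}{k}J .$$
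Hence $J=0$, and the open set $U$ is empty. This proves the estimate, and with it Theorem A(i).

**The equality case.** Let $\Omega=M$. If $K=0$, the estimate says $W\equiv1$, so $u$ is constant.

Suppose that $K>0$ and that $W=e^{\sqrt Ku}$ at some point. Take $a=\sqrt K$ and $\lambda=1$. Then $v\le0$, and $v$ vanishes at that point. By (3) and the strong maximum principle, $v\equiv0$, and then (3) gives $\mathrm{II}\equiv0$. The unit normal is therefore parallel along the graph, so $\Theta$ is constant. Since $E=\Theta$, the function $u$ is constant too. But then $\Theta=1>E$, a contradiction. ∎

**Remark.** Section 4 of [CMMR] leaves open the construction, from $We^{-au}$, of a function satisfying an inequality of Keller–Osserman type. For $\lambda=1$ and $a>0$, the function $v=(We^{-au}-1)/W$ is one. Indeed $|\nabla u|^2\ge1-\Theta\ge v$, so (3) gives $\Delta v\ge a^2v^2$ on $\{v>0\}$.

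## 3. The half-space property

This section is independent of Section 2. Let
$$X=(y,h):S\to M\times\mathbb R$$
be a proper minimal immersion of a connected $m$-manifold, with height $h$ bounded below. After a vertical translation, $h\ge0$. Define
$$f(x)=\inf_{p\in S}\Big\{h(p)+\tfrac12\,d\big(x,y(p)\big)^2\Big\}\ \ge0,\qquad x\in M .$$

As $x$ ranges over a bounded set, $f(x)$ stays bounded, so only points $p$ with $X(p)$ in a fixed bounded set matter. By completeness and properness, these points lie in a compact subset of $S$. Hence the infimum is attained and $f$ is locally Lipschitz.

**Lemma.** *Let $p$ attain the infimum defining $f(x)$, and put $\ell=d(x,y(p))$. There is a smooth function $F\ge f$ near $x$ such that*
$$F(x)=f(x),\qquad|DF(x)|=\ell,\qquad\Delta_MF(x)\le(K+1)\ell^2 .$$

*Proof.* Here $\langle\cdot,\cdot\rangle$ denotes the product metric and $\partial_t$ the unit vertical vector. Let $\gamma:[0,1]\to M$ be a minimizing geodesic from $x$ to $y(p)$. Choose a parallel orthonormal frame $e_1,\dots,e_m$ along $\gamma$ with $\gamma'=\ell e_m$. If $\ell=0$, any orthonormal frame will do.

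*Variations.* Let $x(s)\in M$ and $p(s)\in S$ depend smoothly on a small parameter $s$, with $x(0)=x$ and $p(0)=p$. Let $\alpha_j(s)$ and $\omega_j(s)$ be the normal coordinates of $x(s)$ and $y(p(s))$ in the frames $e_j(0)$ and $e_j(1)$, respectively. The paths
$$\gamma_s(\tau)=\exp_{\gamma(\tau)}\Big(\sum_j\big[(1-\tau)\alpha_j(s)+\tau\,\omega_j(s)\big]e_j(\tau)\Big),\qquad0\le\tau\le1,$$
depend smoothly on $s$, join $x(s)$ to $y(p(s))$, and satisfy $\gamma_0=\gamma$. By the definition of $f$,
$$\mathcal A(s):=h(p(s))+\frac12\int_0^1|\gamma_s'|^2\,d\tau\ \ge\ f(x(s)),\quad\text{with equality at }s=0.\tag{7}$$

*First variation.* Put $N=\gamma'(1)+\partial_t$. At $s=0$,
$$\partial_s\mathcal A=\langle X_*\partial_sp,\,N\rangle-\langle\partial_sx,\,\gamma'(0)\rangle.\tag{8}$$
Take $x(s)\equiv x$ and $p(s)$ arbitrary. By (7), $\mathcal A$ has a minimum at $0$, so $N$ is normal to $S$ at $p$. Identifying $T_pS$ with $N^\perp$, we obtain the orthonormal basis
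$$\xi_i=e_i(1)\quad(i<m),\qquad\xi_m=\theta\,\big(e_m(1)-\ell\,\partial_t\big),\qquad\text{where }\theta=(1+\ell^2)^{-1/2}.$$

Now, for small $s\in\mathbb R^m$, take
$$x(s)=\exp^M_x\Big(\sum_is_ie_i(0)\Big),\qquad p(s)=\exp^S_p\Big(\sum_is_i\xi_i\Big),$$
and define $F(x(s))=\mathcal A(s)$. Then $F$ is smooth near $x$. By (7), $F\ge f$ with equality at $x$. By (8), $DF(x)=-\gamma'(0)$, which has length $\ell$.

*Second variation.* The variation fields $Y_i=\partial_{s_i}\gamma_s|_{s=0}$ are
$$Y_i=e_i\quad(i<m),\qquad Y_m=\big(1-(1-\theta)\tau\big)e_m .$$
Along the $s_i$-axis, $x(s)$ is a geodesic of $M$ and $p(s)$ is a geodesic of $S$. Thus $X(p(s))$ has acceleration $\mathrm{II}(\xi_i,\xi_i)$ at $s=0$, where $\mathrm{II}$ is the vector-valued second fundamental form of $S$. The second variation formula gives
$$\partial_{s_i}^2\mathcal A(0)=\int_0^1\Big(|Y_i'|^2-\langle R(Y_i,\gamma')\gamma',Y_i\rangle\Big)d\tau+\langle\mathrm{II}(\xi_i,\xi_i),N\rangle .$$
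The last term is the sum of $\partial_{s_i}^2h(p(s))$ and the boundary term of the energy at $\tau=1$.

Sum over $i$. The terms containing $\mathrm{II}$ add up to zero by minimality. The curvature term for $i=m$ vanishes, because $Y_m$ and $\gamma'$ are both multiples of $e_m$. Since the $s_i$ are normal coordinates at $x$,
$$\Delta_MF(x)=(1-\theta)^2-\int_0^1\operatorname{Ric}(\gamma',\gamma')\,d\tau\le(1-\theta)^2+K\ell^2 .$$
Finally, $(1-\theta)^2\le1-\theta^2\le\ell^2$. ∎

### Proof of Theorem A(ii)

The function $w=e^{-(K+1)f}$ is locally Lipschitz and satisfies $0<w\le1$. At each $x\in M$ it is touched from below by $\psi=e^{-(K+1)F}$, with $F$ given by the Lemma. Moreover,
$$\Delta_M\psi(x)=(K+1)\,\psi(x)\Big((K+1)|DF(x)|^2-\Delta_MF(x)\Big)\ge0 .$$
By (F2), $w$ is weakly subharmonic. Since $M$ is parabolic, $w$ is constant, so $f\equiv t_0$ for some $t_0$.

For each $x$, the function $F$ now has a local minimum at $x$, so $\ell=|DF(x)|=0$. The minimizing point $p$ therefore satisfies $X(p)=(x,t_0)$. Hence $X(S)$ contains the slice $M\times\{t_0\}$.

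On the other hand, $h\ge f\circ y=t_0$ on $S$. The harmonic function $h$ thus attains its minimum on the connected manifold $S$, so $h\equiv t_0$. Therefore $X(S)=M\times\{t_0\}$. ∎
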